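\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\WW{\mathbb{W}}
\def\A{\mathfrak{A}}
\def\SS{\mathfrak{S}}
\def\BB{\mathcal{B}}
\def\MM{\mathcal{M}}
\def\II{\mathcal{I}}
\def\JJ{\mathcal{J}}
\def\OO{\mathcal{O}}
\def\mumu{\boldsymbol{\mu}}
\def\Cl{\mathrm{Cl}}
\def\rkCl{\mathrm{rk\,Cl}}
\def\Aut{\mathrm{Aut}}
\def\Bir{\mathrm{Bir}}
\def\mult{\mathrm{mult}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Nodal quartics, Barth sextic, and equivariant rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nodal quartic threefold acted on by a finite group~$G$ is $G$-birationally rigid whenever its invariant class group has rank one. This was conjectured by Cheltsov, Kuznetsov, and Shramov. We also determine when such a quartic is $G$-birationally superrigid, and list all groups $G$ for which the Barth sextic double solid is $G$-birationally superrigid.
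\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano threefold with terminal singularities, and let $G\subset\Aut(X)$ be a finite group. One calls $X$ a \emph{$G$-Fano threefold} if $\rkCl(X)^G=1$. A $G$-Fano threefold is \emph{$G$-birationally rigid} if every $G$-Mori fiber space that is $G$-birational to it is $G$-isomorphic to it. It is \emph{$G$-birationally superrigid} if, in addition, all its $G$-birational selfmaps are biregular. For rational threefolds these properties are used to tell apart embeddings of $G$ into the space Cremona group, see~\cite{CS}.

Cheltsov, Przyjalkowski, and Shramov \cite{CPS} proved that two rational nodal threefolds are birationally superrigid with respect to an action of the icosahedral group $\A_5$. These are the Burkhardt quartic and the double solid branched in the Barth sextic. In this paper we replace $\A_5$ by an arbitrary finite group, and the Burkhardt quartic by an arbitrary nodal quartic.

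For the trivial group, rigidity of quartics goes back to Iskovskikh and Manin \cite{IM} in the smooth case, and to Pukhlikov \cite{Pu} for a general quartic with one node. Factorial nodal quartics were treated by Mella \cite{Mella}, with complements by Shramov \cite{Sh}. The equivariant statement, in which $X$ may be far from factorial, was proposed in \cite[Conjecture~5.2]{CKS}. Cheltsov, Tschinkel, and Zhang \cite{CTZ} confirmed it for the Burkhardt quartic. We prove it in general.

\begin{theorem}\label{theorem:rigid}
Let $X\subset\P^4$ be a nodal quartic threefold, and let $G\subset\Aut(X)$ be a finite group such that $\rkCl(X)^G=1$. Then $X$ is $G$-birationally rigid.
\end{theorem}

The condition on the class group is necessary by definition. Nodes cannot be replaced by arbitrary terminal singularities, even for the trivial group, see~\cite{CM}.

A \emph{reflection} of a projective space is an involution whose fixed locus consists of a hyperplane and a point, called its center. We say that a node of $X$ is an \emph{Eckardt node} if it is the center of a reflection of $\P^4$ preserving $X$ (cf.~\cite{Sh}).

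\begin{theorem}\label{theorem:superrigid}
Under the assumptions of Theorem~\ref{theorem:rigid}, the quartic $X$ is $G$-birationally superrigid if and only if it contains none of the following:
\begin{itemize}
\item[(i)] a $G$-fixed node that is not an Eckardt node;
\item[(ii)] a $G$-invariant line passing through exactly two nodes;
\item[(iii)] a $G$-invariant smooth conic passing through exactly five nodes.
\end{itemize}
\end{theorem}

A conic as in (iii) gives a birational involution that is absent from the lists of generators of $\Bir(X)$ in \cite{Mella} and \cite{Sh}. Example~\ref{example:conic} shows that such a conic can be the only maximal center of a birational selfmap of a factorial nodal quartic. For this reason we do not use the classification of maximal centers from those papers, although we use several of their methods.

\begin{corollary}\label{corollary:superrigid}
Under the assumptions of Theorem~\ref{theorem:rigid}, the quartic $X$ is $G$-birationally superrigid in each of the following cases:
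\begin{itemize}
\item[(a)] no $G$-orbit of nodes has length $1$, $2$, or $5$;
\item[(b)] the group $G$ has a subgroup $\A_5$ that fixes no node;
\item[(c)] all nodes of $X$ are Eckardt nodes.
\end{itemize}
\end{corollary}

Case (c) applies to the Burkhardt quartic. Thus it covers the rigidity results of \cite{CPS} and \cite{CTZ} for this quartic, with no analysis of individual subgroups.

For the second threefold of \cite{CPS} we find all groups for which superrigidity holds.

\begin{theorem}\label{theorem:Barth}
Let $X$ be the Barth sextic double solid. Then $\Aut(X)=\A_5\times\langle\iota\rangle\times\langle\sigma\rangle$, where $\sigma$ is the Galois involution, and $\iota$ is the involution defined in Section~\ref{section:Barth}. For a subgroup $G\subset\Aut(X)$, the threefold $X$ is a $G$-birationally superrigid $G$-Fano threefold if and only if at least one of the following holds:
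\begin{itemize}
\item[(i)] $\sigma\in G$;
\item[(ii)] $\A_5\subset G$;
\item[(iii)] the order of $G$ is divisible by $5$, and $G\not\subset\A_5\times\langle\iota\rangle$.
\end{itemize}
\end{theorem}

The minimal groups in (iii) that do not contain $\sigma$ have order $10$. Up to conjugation, one of them is cyclic and two are dihedral.

\medskip
\textbf{Notation and conventions.}
We work over $\C$. A variety is nodal if all its singular points, if there are any, are ordinary double points. By $\Bir^G(X)$ and $\Aut^G(X)$ we denote the normalizers of $G$ in $\Bir(X)$ and $\Aut(X)$, and by $\mumu_n$ the cyclic group of order $n$. On normal surfaces we use Mumford's pull-back and intersection numbers.

\section{Nodal quartics}\label{section:quartics}

In this section we reduce Theorems~\ref{theorem:rigid} and~\ref{theorem:superrigid} to two propositions. Until the end of Section~\ref{section:centers}, the quartic $X=\{F=0\}$ and the group $G$ are as in Theorem~\ref{theorem:rigid}. We write $H$ for the hyperplane class and for its pull-backs. Since $H\sim-K_X$, all automorphisms of $X$ are linear.

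A $G$-invariant divisor class on $X$ is $\Q$-Cartier, and hence Cartier because $X$ is nodal. By the Lefschetz theorem we get $\Cl(X)^G=\mathbb{Z}H$. In particular,
\begin{equation}\label{eq:surfaces}
\text{$X$ contains no $G$-invariant surfaces of degree less than $4$.}
\end{equation}

Let $\MM\subset|nH|$ be a $G$-invariant linear system without fixed components, and let $M$ be its general member. For a point or an irreducible curve $Z\subset X$, put $m_Z=\frac1n\mult_Z(M)$. If $Z$ is a node, the multiplicity means the coefficient of the exceptional quadric $E_Z$ in the pull-back of $M$ to the blow up of $Z$. We call a curve or a node $Z$ \emph{maximal} if $m_Z>1$, and we call its $G$-orbit a \emph{maximal center}. The notation $m_Z$ is used for orbits as well.

\begin{proposition}\label{proposition:centers}
Every maximal center is of one of the following types:
\begin{itemize}
\item[(A)] a $G$-fixed node;
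\item[(B)] a $G$-invariant line in $X$ containing one or two nodes;
\item[(C)] a $G$-orbit of two nodes such that the line through them lies in $X$;
\item[(D)] a $G$-invariant smooth conic in $X$ containing exactly five nodes.
\end{itemize}
\end{proposition}

Let us say that a subvariety of one of these types is \emph{special} if it is an Eckardt node, or a line whose only node is an Eckardt node, or a pair of nodes collinear with a third node which is an Eckardt node.

\begin{proposition}\label{proposition:involutions}
With every subvariety $Z$ of type \textup{(A)--(D)} one can associate a birational involution $\tau_Z$ of $X$ that commutes with $G$ and has the following properties.
\begin{itemize}
\item[(i)] If $Z$ is not special, then $\tau_Z$ is not biregular.
\item[(ii)] If $Z$ is a maximal center, then $Z$ is not special, and $\tau_Z(\MM)\subset|n'H|$ with $n'<n$.
\end{itemize}
\end{proposition}

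These propositions are proved in Sections~\ref{section:centers} and~\ref{section:involutions}, respectively. We first deduce the theorems from them.

\begin{proof}[Proof of Theorem~\ref{theorem:rigid}]
Let $\chi\colon X\dasharrow X'$ be a $G$-birational map to a $G$-Mori fiber space $\pi\colon X'\to B$. Fix a $G$-invariant very ample linear system $|-pK_{X'}+\pi^*D|$ with $D$ sufficiently ample, and let $\MM\subset|nH|$ be its proper transform. Suppose that $\chi$ is not an isomorphism. By the Noether--Fano inequality \cite[Theorem~3.3.1]{CS}, the pair $(X,\frac1n\MM)$ is not canonical.

If the pair is not canonical along a curve, then this curve is maximal. Otherwise it has an isolated non-canonical point $P$. If $X$ were smooth at $P$, then for general $M_1,M_2\in\MM$ we would have
$$
4n^2=H\cdot M_1\cdot M_2\ge\mult_P(M_1\cdot M_2)>4n^2
$$
by \cite[Corollary~3.4]{Co}. So $P$ is a node, and $m_P>1$ by \cite[Theorem~3.10]{Co}.

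Thus there is a maximal center $Z$. By Propositions~\ref{proposition:centers} and~\ref{proposition:involutions}, replacing $\chi$ by $\chi\circ\tau_Z$ decreases the positive integer $n$. After finitely many steps we obtain an isomorphism.
\end{proof}

The proof also gives the following.

\begin{corollary}\label{corollary:generators}
The group $\Bir^G(X)$ is generated by $\Aut^G(X)$ and the involutions $\tau_Z$, where $Z$ runs through the non-special subvarieties of types \textup{(A)--(D)}.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{theorem:superrigid}]
By Corollary~\ref{corollary:generators} and Proposition~\ref{proposition:involutions}(i), superrigidity holds if and only if all subvarieties of types (A)--(D) are special. Those listed in Theorem~\ref{theorem:superrigid} are not special. Conversely, suppose that none of them exists. Then all $G$-fixed nodes are Eckardt nodes, and type (D) does not occur. A line of type (B) has a single node, which is $G$-fixed. The line through a pair of type (C) has a third node, which is $G$-fixed too. So all these subvarieties are special.
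\end{proof}

We finish this section with some facts used in both proofs. By a \emph{test curve} we mean an effective one-cycle $\gamma$ on $X$ with no components in the base locus of $\MM$. For instance, a general member of a family of curves without fixed components is a test curve. Intersecting $\gamma$ with $M$, we get
\begin{equation}\label{eq:points}
\deg\gamma\ge\sum_P m_P\,\mult_P(\gamma).
\end{equation}
If $P$ is a smooth point of $X$ on a curve $C$, then $m_P\ge m_C$. If $C$ is smooth, then near such a point the equation of $M$ lies in the $nm_C$-th power of the ideal of $C$. Hence, if $\gamma$ avoids the nodes on $C$, and both curves lie on a smooth surface $\Sigma\subset\P^4$, then
\begin{equation}\label{eq:curves}
\deg\gamma\ge m_C\,(C\cdot\gamma)_\Sigma.
\end{equation}

Let $C\subset X$ be a smooth irreducible curve with ideal sheaf $\II\subset\OO_{\P^4}$. The section $dF$ of the bundle $(\II/\II^2)(4)$ vanishes exactly at the nodes on $C$. Its zeros are simple, because the partial derivatives of $F$ generate the maximal ideal of a node. Define an ideal sheaf $\II^2\subset\JJ\subset\II$ by requiring that $\JJ/\II^2$ is the line subbundle generically spanned by $dF$. The following extraction is well known, cf.~\cite[\S1]{Mella}.

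\begin{lemma}\label{lemma:extraction}
Let $f\colon Y\to X$ be the blow up of $\JJ\OO_X$. Then $Y$ is terminal, and $f$ has a single exceptional divisor $E$. Moreover, $\JJ\OO_Y=\OO_Y(-2E)$ and $-K_Y\sim H-E$.
\end{lemma}

\begin{proof}
Away from the nodes we have $\JJ\OO_X=\II^2\OO_X$, so $f$ is the usual blow up of $C$. At a node choose analytic coordinates $t,u,v,w$ such that $C=\{u=v=w=0\}$ and $F-tu\in\II^2$. Changing $t$, we absorb the terms of $F-tu$ divisible by $u$. What remains is a non-degenerate quadratic form in $v,w$ with holomorphic coefficients. So we may assume that
\begin{equation}\label{eq:local}
X=\{tu=vw\},\qquad \JJ=(u,v^2,vw,w^2).
\end{equation}
Thus $f$ is the weighted blow up with weights $(0,2,1,1)$. Two of its charts are smooth, and the third is $\C^3/\{\pm1\}$. The fiber over the node is the curve $\{vw=0\}\subset\P(2,1,1)$. All assertions follow.
\end{proof}

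\begin{lemma}\label{lemma:cubic}
Let $L\subset X$ be a line containing $k$ nodes, and let $\Pi$ be a general plane through $L$. Then $k\le3$, and $X\cap\Pi=L+\gamma$ for a smooth cubic $\gamma$. This cubic meets $L$ transversally at the $k$ nodes and at $3-k$ points that move with $\Pi$.
\end{lemma}

\begin{proof}
Let $L=\{x_2=x_3=x_4=0\}$. Along $L$ we have $dF=\sum a_i\,dx_i$ for binary cubic forms $a_2,a_3,a_4$. The divisor $\gamma\vert_L$ is a general member of the linear system spanned by these forms, whose fixed part is the reduced sum of the nodes. So $\gamma\vert_L$ is reduced, and $\gamma$ is smooth along $L$. It is smooth elsewhere by Bertini's theorem.
\end{proof}

\section{Birational involutions}\label{section:involutions}

In this section we prove Proposition~\ref{proposition:involutions}. The involutions of types (A) and (B) are classical, see \cite{Pu,CM,Mella,Sh}. Those of type (C) are analogs of Bertini involutions, cf.\ the treatment of non-closed fields in \cite{Sh}. The next lemma allows us to avoid computing their degrees.

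\begin{lemma}\label{lemma:untwist}
Let $f\colon V\to X$ be a $G$-equivariant birational morphism from a projective terminal threefold. Let $\phi\colon V\to B$ be a morphism such that a multiple of $K_V$ is a pull-back from $B$. Let $\tau$ be a birational involution of $V$ over $B$ that commutes with $G$.
\begin{itemize}
\item[(i)] The map $\tau$ is an isomorphism in codimension one on $V$.
\item[(ii)] Let $E$ be the $G$-orbit of an $f$-exceptional divisor of discrepancy $1$ whose coefficient in $f^*M$ exceeds $n$. Suppose that $\tau$ permutes the remaining $f$-exceptional divisors and is not biregular on $X$. Then $\tau(\MM)\subset|n'H|$ with $n'<n$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a resolution $g\colon W\to V$ on which $\tau$ is regular, and write $K_W=g^*K_V+R$. Then $\tau(R)\sim_\Q R$. Since $R$ is effective and $g$-exceptional, we get $\tau(R)=R$. The support of $R$ contains all $g$-exceptional divisors, which proves (i).

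Modulo the remaining exceptional divisors, the proper transform of $M$ has class $-nK_V-eE$ with $e>0$. Applying $\tau$ and pushing forward to $X$, we get $n'H\sim nH-e f_*\tau(E)$. If $f_*\tau(E)=0$, then $\tau$ permutes all $f$-exceptional divisors, so it is an isomorphism in codimension one on $X$. As $-K_X$ is ample, it is then biregular. Hence $f_*\tau(E)\ne0$ and $n'<n$.
\end{proof}

\begin{lemma}
Proposition~\ref{proposition:involutions} holds for type \textup{(A)}.
\end{lemma}

\begin{proof}
Let $V$ be the blow up of the node $P$. The projection from $P$ is a morphism $V\to\P^3$ of degree two given by $|-K_V|$. Let $\tau_P$ be its Galois involution. If $\tau_P$ is biregular on $X$, then it is linear and preserves all lines through $P$, so it is a reflection with center $P$.

If $P$ is an Eckardt node, then in suitable coordinates $P=[1:0:0:0:0]$ and
\begin{equation}\label{eq:Eckardt}
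F=x_0^2q(x_1,\ldots,x_4)+r(x_1,\ldots,x_4).
\end{equation}
So $X$ contains infinitely many lines through $P$, and $m_P\le1$ by \eqref{eq:points}. It remains to apply Lemma~\ref{lemma:untwist}.
\end{proof}

\begin{lemma}
Proposition~\ref{proposition:involutions} holds for types \textup{(B)} and \textup{(C)}.
\end{lemma}

\begin{proof}
Let $L$ be the line spanned by $Z$. Let $V$ be obtained by blowing up all nodes $P_i$ on $L$, and then the proper transform of $L$. Denote the exceptional divisors by $E_{P_i}$ and $E_L$. The projection from $L$ is a morphism $\phi\colon V\to\P^2$, and
$$
\phi^*\OO(1)\sim H-E_L-\sum E_{P_i}\sim-K_V.
$$
Its general fiber is the cubic $\gamma\subset\Pi$ of Lemma~\ref{lemma:cubic}. Put $E=E_L$ if $Z=L$, and $E=E_{P_1}+E_{P_2}$ if $Z=\{P_1,P_2\}$.

Suppose first that $Z=L$ contains two nodes. Define $\tau_Z$ on $\gamma$ by $x\mapsto P_1+P_2-x$. It commutes with $G$ and interchanges the rational sections $E_{P_1}$ and $E_{P_2}$. If it were linear, it would preserve $L$ and fix the third point of $L\cap\gamma$. This point moves, so $\tau_Z$ would act trivially on $L$, whereas it interchanges $P_1$ and $P_2$. So $\tau_Z$ is not biregular, and Lemma~\ref{lemma:untwist} applies.

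In all other cases $E\cdot\gamma=2$. Let $A\in L\cap\gamma$ be the unique node if $Z=L$, and the point different from $P_1$ and $P_2$ if $Z=\{P_1,P_2\}$. Define $\tau=\tau_Z$ on $\gamma$ by $x\mapsto2A-x$. It commutes with $G$ and preserves the exceptional divisor that is the rational section corresponding to $A$.

There is one more exceptional divisor outside $E$ only when $L$ has three nodes, and then it is $E_L$. To see that $\tau$ preserves it, let $S$ be the preimage under $\phi$ of a general line. This is a smooth $K3$ surface, so $\tau$ acts on it biregularly. The curve $E_L\cap S$ is the proper transform of $L$ on $S$. It lies in a fiber of $\phi$ and meets the $\tau$-invariant section $E_A\cap S$. A section meets only one component of a fiber, so $E_L\cap S$ is $\tau$-invariant. Hence so is $E_L$.

By Lemma~\ref{lemma:untwist}, it remains to prove two claims.

\emph{If $\tau$ is biregular, then $A$ is an Eckardt node.} Indeed, in this case $\tau$ is linear, and it preserves $L$ and all planes through $L$. On $\Pi$ it acts as a reflection with some center $O$. A general line through $O$ cuts on $\gamma$ an invariant divisor of odd degree that avoids the axis of the reflection. Hence $O\in\gamma$.

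If $\tau$ acts trivially on $L$, then its fixed locus in $\P^4$ consists of $L$ and a plane swept out by the points $O$. This plane is $G$-invariant and lies in $X$, contrary to \eqref{eq:surfaces}. So $L$ is not the axis, and therefore $O\in L$. Also, $\tau$ fixes exactly one of the three points of $L\cap\gamma$, so $O=A$. Since $\tau$ has only two fixed points on $L$, the point $A$ does not move with $\Pi$. Thus $A$ is a node, and $\tau$ is a reflection of $\P^4$ with center $A$.

\emph{If $A$ is an Eckardt node, then $m_Z\le1$.} Indeed, the lines in $X$ through $A$ sweep out a $G$-invariant surface. At most two planes in $X$ contain $L$, because such planes give lines through one point of the quadric $E_A$. By \eqref{eq:surfaces}, our surface has a component that is not such a plane. Hence infinitely many fibers of $\phi$ contain the proper transform $\ell$ of a line through $A$ other than $L$. All but finitely many of these fibers are one-dimensional and contain no base curves of the proper transform of $\MM$. Intersecting this system with the residual cycle of $\ell$ in such a fiber, we obtain
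$$
0\le(3-m_A-2m_Z)-(1-m_A)=2-2m_Z.\qedhere
$$
\end{proof}

Note that a reflection of a plane cannot preserve a smooth conic passing through its center. Otherwise it would fix the second point of the conic on every line through the center.

\begin{lemma}\label{lemma:conic}
Proposition~\ref{proposition:involutions} holds for type \textup{(D)}.
\end{lemma}

\begin{proof}
Let $C$ be the conic, and let $\Pi=\{x_3=x_4=0\}$ be its plane. By \eqref{eq:surfaces} we have $\Pi\not\subset X$. The residual conic in $X\cap\Pi$ passes through the five nodes, so it equals $C$. Thus
$$
F=q^2+x_3a+x_4b,
$$
where $q$ is the equation of $C$ in $\Pi$. Along $C\cong\P^1$ we have $dF=a\,dx_3+b\,dx_4$, so the binary sextic forms $a\vert_C$ and $b\vert_C$ have greatest common divisor $p$ of degree five. Choose coordinates $s_0,s_1$ on $C$ such that $a\vert_C=s_0p$ and $b\vert_C=s_1p$. We may assume that $C$ is parameterized as $[s_0^2:s_0s_1:s_1^2:0:0]$, and $q=x_0x_2-x_1^2$. Put
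\begin{equation}\label{eq:y}
y_0=x_0x_3+x_1x_4,\qquad y_1=x_1x_3+x_2x_4.
\end{equation}
Along $C$ one has $dy_i=s_i(s_0\,dx_3+s_1\,dx_4)$. Hence $\JJ=\II^2+(y_0,y_1)$.

Write $p=s_0r_0+s_1r_1$, where $r_0$ and $r_1$ are quadratic forms in $x_0,x_1,x_2$. Then
$$
F-q^2-r_0y_0-r_1y_1\in(x_3,x_4)\cdot(q,x_3,x_4).
$$
Moreover, $qx_3=x_2y_0-x_1y_1$ and $qx_4=x_0y_1-x_1y_0$. It follows that $\JJ\OO_X$ is generated by the five quadratic forms $x_3^2$, $x_3x_4$, $x_4^2$, $y_0$, $y_1$. So on the threefold $Y$ of Lemma~\ref{lemma:extraction} we get a morphism
$$
\phi=[x_3:x_4:y_0:y_1]\colon Y\to\P(1,1,2,2),\qquad \phi^*\OO(2)\sim-2K_Y.
$$

The same formula defines a rational map on $\P^4$. Its fiber through a general point $x$ is the line joining $x$ with the point
$$
c=[x_4^2:-x_3x_4:x_3^2:0:0]\in C,
$$
and the tangent hyperplane $T_cX$ is spanned by $\Pi$ and $x$. In other words, the fibers are the lines tangent to $X$ at points of $C$. Since $T_cX$ varies with $c$, the second fundamental form of $X$ at a general point $c\in C$ is non-zero. So a general line of this family meets $X$ doubly at $c$ and at two more points. Thus $\phi$ has degree two. Let $\tau_C$ be its Galois involution. It commutes with $G$, because the family of lines is $G$-invariant.

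If $\tau_C$ were linear, it would act on a general $T_cX$ as a reflection with center $c$. It would then induce a reflection of $\Pi$ with center $c$ preserving $C$, which is impossible. Now apply Lemma~\ref{lemma:untwist} to $Y$.
\end{proof}

This completes the proof of Proposition~\ref{proposition:involutions}.

\section{Maximal centers}\label{section:centers}

In this section we prove Proposition~\ref{proposition:centers}. As in \cite{CPR,CM,Mella}, the main method is to restrict $\MM$ to a suitable surface. We use it in the following form.

\begin{lemma}\label{lemma:big}
Let $S$ be a normal projective surface, and let $g\colon S\to X$ be a morphism birational onto its image. Let $E$ be an effective $\Q$-divisor such that $g^*M\ge nmE$ for some $m>1$. Suppose that $H-E\sim_\Q\Gamma\ge0$. Then every effective $\Q$-divisor $\Gamma'$ with the same support as $\Gamma$ has a component $\ell$ with $\Gamma'\cdot\ell>0$.
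\end{lemma}

\begin{proof}
The divisor $m\Gamma\sim_\Q(m-1)H+(H-mE)$ is big, and hence so is $\Gamma'$. Pull $\Gamma'$ back to a resolution, and let $P$ be the positive part of its Zariski decomposition. Then $0\le P\le\Gamma'$ and $\Gamma'\cdot P=P^2>0$.
\end{proof}

\begin{lemma}\label{lemma:line}
A maximal line contains one or two nodes.
\end{lemma}

\begin{proof}
If a line $L$ has no nodes, then \eqref{eq:curves} applied to the cubic of Lemma~\ref{lemma:cubic} gives $m_L\le1$. If $L$ has three nodes, then the forms $a_i$ in the proof of Lemma~\ref{lemma:cubic} are proportional. So there is a hyperplane $\Lambda$ such that $X\cap\Lambda$ is singular along $L$. At each node the surface $X\cap\Lambda$ has multiplicity exactly two. Therefore a general plane in $\Lambda$ through $L$ cuts out $2L+\gamma$, where $\gamma$ is a conic that avoids the nodes on $L$. Now \eqref{eq:curves} gives $2\ge2m_L$.
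\end{proof}

In the next three lemmas $\Pi=\{x_3=x_4=0\}$ is a plane not contained in $X$, which need not be $G$-invariant. We denote by $\Delta$ the plane quartic $X\cap\Pi$, and by $S$ the section of $X$ by a general hyperplane through $\Pi$. The local analysis in the first lemma follows \cite[\S4]{Sh}.

\begin{lemma}\label{lemma:section}
The surface $S$ is normal. It has a singularity of type $A_1$ at every node of $X$ where $\Delta$ has multiplicity two. For distinct irreducible components $B_1$ and $B_2$ of $\Delta$, one has $(B_1\cdot B_2)_S\ge\frac12\deg B_1\deg B_2$.
\end{lemma}

\begin{proof}
The surface $S$ is smooth outside $\Pi$ by Bertini's theorem. It is also smooth at any prescribed finite set of smooth points of $X$ on $\Delta$. So it has isolated singularities and is normal. At smooth points of $X$, the local intersection numbers of $B_1$ and $B_2$ on $S$ and on $\Pi$ agree.

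Let $P\in\Pi$ be a node, and blow it up in $\P^4$. The plane $\Pi$ gives a line $\lambda$ in the exceptional $\P^3$, and the exceptional curve of the proper transform $\widetilde S$ is the section of $E_P$ by a general plane through $\lambda$. If $\mult_P(\Delta)=2$, then $\lambda\not\subset E_P$. In this case the section is a smooth conic, and $P\in S$ is of type $A_1$. Otherwise the section is $\lambda+\lambda'$, where $\lambda'$ is a line through a general point of $\lambda$. Then $P\in S$ is of type $A_j$ with $j\ge2$, the line $\lambda$ is an end of the exceptional chain, and the proper transforms $\widetilde B_i$ miss $\lambda'$.

Put $\mu_i=\mult_P(B_i)$, and let $\nu$ be the length of $\widetilde B_1\cap\widetilde B_2$ over $P$. In both cases the local intersection number at $P$ is $\nu+\frac{j}{j+1}\mu_1\mu_2$ on $S$, with $j\ge1$. On $\Pi$ it is $\nu+\mu_1\mu_2$. Summing over all points, we get the inequality.
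\end{proof}

\begin{lemma}\label{lemma:reduced}
Suppose that $\Delta=Z+Z'$, where $Z$ is a reduced curve of degree at least two that has no common components with $Z'$. Then some component of $Z$ is not maximal.
\end{lemma}

\begin{proof}
On $S$ we have $H-Z\sim Z'$. For every component $\ell$ of $Z'$, Lemma~\ref{lemma:section} gives $Z'\cdot\ell=\deg\ell-Z\cdot\ell\le0$. Apply Lemma~\ref{lemma:big} with $E=Z$.
\end{proof}

\begin{lemma}\label{lemma:double}
Suppose that $\Delta=2Z$, where $Z$ is a reduced conic all of whose components are maximal. Then $Z$ is smooth and contains exactly five nodes.
\end{lemma}

\begin{proof}
Write $F=q^2+x_3a+x_4b$. Substituting $(x_3,x_4)=(\lambda z,\mu z)$ with general $\lambda,\mu\in\C$, we see that $S$ is given by
$$
q^2+z(\lambda a+\mu b)=0.
$$
Let $Z_i$ be a component of $Z$ of degree $d_i$ containing $k_i$ nodes. Besides the nodes, the form $\lambda a+\mu b$ has $3d_i-k_i$ simple zeros on $Z_i$, and they move with $[\lambda:\mu]$. They are smooth points of $X$ and points of type $A_1$ on $S$. Blow up all these points on $S$. Let $e$ be the sum of the exceptional curves, and let $\widetilde Z$ be the proper transform of $Z$. Then $H\sim2\widetilde Z+e$, so that
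$$
2\widetilde Z\cdot\widetilde Z_i=d_i-(3d_i-k_i)=k_i-2d_i.
$$
Since the blown up points are smooth on $X$, Lemma~\ref{lemma:big} applies with $E=\widetilde Z+e$. Hence $k_i>2d_i$ for some $i$. By Lemma~\ref{lemma:line}, the conic $Z$ is smooth and has five or six nodes.

Suppose that it has six. Then $a$ and $b$ are proportional on $Z$, and we may assume that $b\vert_Z=0$. On the hyperplane $x_3=0$ we get $F=q^2+x_4ql+x_4^2r$ for a linear form $l$ and a quadratic form $r$. For a general linear form $h$, the quadric $\Sigma=\{q=x_4h\}$ in this hyperplane is smooth and contains $Z$. The equation $h^2+hl+r=0$ cuts out on $\Sigma$ a test curve $\gamma\subset X$ that avoids the nodes. Since $\deg\gamma=4=(Z\cdot\gamma)_\Sigma$, we get $m_Z\le1$ from \eqref{eq:curves}, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:skew}
Two disjoint lines cannot both be maximal. A maximal twisted cubic contains at least seven nodes.
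\end{lemma}

\begin{proof}
Let $C$ be a pair of disjoint maximal lines, or a maximal twisted cubic with at most six nodes. Let $S$ be the section of $X$ by a general quadric through $C$. Since $C$ is a scheme-theoretic intersection of quadrics, $S$ is smooth outside the nodes on $C$. At these nodes it has singularities of type $A_1$, see \eqref{eq:local}. We have $K_S\sim H$. So for a component $C_i$ of degree $d_i$ with $k_i$ nodes, adjunction gives
$$
C_i^2=-2-d_i+\frac{k_i}{2}\le-2.
$$
For lines we used Lemma~\ref{lemma:line} here. The fixed part of $\MM\vert_S$ is $n\sum m_iC_i$ with $m_i>1$. The mobile part has non-negative self-intersection, so
$$
0\le\Big(H-\sum m_iC_i\Big)^2\le8-\sum\big(2d_im_i+2m_i^2\big)<0,
$$
which is absurd.
\end{proof}

\begin{lemma}\label{lemma:twisted}
A $G$-invariant twisted cubic $C$ is not maximal.
\end{lemma}

\begin{proof}
Suppose that it is. Let $\Lambda\cong\P^3$ be the span of $C$. Put $T=X\cap\Lambda$ and $F_0=F\vert_\Lambda$.

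Assume first that $dF_0$ vanishes along $C$. Then a secant or tangent line of $C$ that meets $T\setminus C$ lies in $T$. Secant and tangent lines cover $\Lambda$, so $T$ contains infinitely many of them. All but finitely many of them meet $C$ at a smooth point of $X$, and \eqref{eq:points} gives $m_C\le1$. Thus $dF_0$ does not vanish along $C$. In particular, only one component of $T$ contains $C$. This component is $G$-invariant, so $T$ is irreducible and reduced by \eqref{eq:surfaces}.

The conormal bundle of $C$ in $\Lambda$ is $\OO_{\P^1}(-5)^{\oplus2}$. So $dF_0$ is a non-zero section of $\OO_{\P^1}(7)^{\oplus2}$, and it has at least seven zeros by Lemma~\ref{lemma:skew}. Hence $dF_0=p\,e$, where $e$ is a constant vector, and $p$ is a form of degree seven whose zeros are the nodes. Near any point of $C$ choose coordinates $t,u,v$ on $\Lambda$ such that $C=\{u=v=0\}$ and $du$ is proportional to $e$ along $C$. Then $\JJ\OO_\Lambda=(u,v^2)$.

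The three-dimensional space of quadratic forms on $\Lambda$ vanishing on $C$ embeds into the four-dimensional space $H^0(\OO_{\P^1}(1)^{\oplus2})$. So it contains a form $q\ne0$ with $dq=p_1e$ along $C$, where $p_1$ is a non-zero binary linear form. The quadric $Q=\{q=0\}$ is irreducible, so it is a cone of rank three with vertex at the zero of $p_1$. Locally
$$
q=c_1u+c_2v^2.
$$
On $C$ the function $c_1$ vanishes only at the vertex. There $c_2$ does not vanish, because $q$ has rank three. The surfaces $T$ and $Q$ are tangent along $C$, so $T\cdot Q=2C+R$ with $\deg R=2$.

Let $S$ be the normalization of the proper transform of $T$ on the threefold $Y$ of Lemma~\ref{lemma:extraction}. The form $q$ defines an effective divisor $\Gamma\sim2H-2E$ on $S$. A fiber of the proper transform over a point of $C$ lies in the line with coordinates $[u:v^2]$, and $q$ restricts to a non-zero linear form on this line. Also, $q$ vanishes on $T$ to order exactly two along $C$. Therefore every component of $\Gamma$ maps onto a component $\ell$ of $R$. Its intersection number with $\Gamma$ is a positive multiple of
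$$
2\deg\ell-\mathrm{length}(\OO_\ell/\JJ\OO_\ell).
$$
If $\ell$ is a ruling of $Q$, then it is a secant or a tangent of $C$, so the length is at least two. Otherwise $\ell$ is a plane section of $Q$ that misses the vertex. Then $\ell\cap C$ has length three, and $\JJ\OO_Q=\II^2\OO_Q$ near $\ell$, so the length is six. In both cases the intersection number is non-positive. This contradicts Lemma~\ref{lemma:big}.
\end{proof}

\begin{lemma}\label{lemma:concurrent}
A maximal center cannot consist of three non-coplanar lines through a point.
\end{lemma}

\begin{proof}
Let $L_1,L_2,L_3$ be such lines, and let $P$ be their common point. The section $T$ of $X$ by their span is singular at $P$.

Suppose that $\mult_P(T)\ge3$. Then $X$ is smooth at $P$. The projectivized tangent cone of $M$ at $P$ is a plane curve of degree $nm_P$, with multiplicity greater than $n$ at three non-collinear points. Intersecting it with a general conic through these points, we get $m_P>\frac32$. But \eqref{eq:points} for a general plane section of $T$ through $P$ gives $4\ge3m_P$.

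So the projectivized tangent cone of $T$ at $P$ is a $G$-invariant conic through the vertices of a triangle. If it were singular, it would contain a side of the triangle, and hence all three sides. Thus it is smooth. It follows that the plane spanned by $L_1$ and $L_2$ cuts on $X$ a curve of multiplicity two at $P$. Both lines appear in this curve with multiplicity one, contrary to Lemma~\ref{lemma:reduced}.
\end{proof}

\begin{lemma}\label{lemma:nodes}
A maximal center $Z$ that consists of nodes is of type \textup{(A)} or \textup{(C)}.
\end{lemma}

\begin{proof}
If three points of $Z$ were collinear, their line would lie in $X$, and \eqref{eq:points} for the cubic of Lemma~\ref{lemma:cubic} would give $3\ge3m_Z$. So no three are collinear. Any four points $P_1,\ldots,P_4$ of $Z$ are then a scheme-theoretic intersection of quadrics, so $2H-\sum E_{P_i}$ is nef on their blow up. This gives
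$$
0\le\Big(2H-\sum E_{P_i}\Big)\Big(H-m_Z\sum E_{P_i}\Big)^2=8-8m_Z^2<0.
$$
Hence $|Z|\le3$. If $|Z|=2$ and the line through $Z$ is not in $X$, then \eqref{eq:points} for a general plane section through this line gives $4\ge4m_Z$.

It remains to exclude the case when $Z=\{P_1,P_2,P_3\}$ spans a plane $\Pi$. By \eqref{eq:surfaces} we have $\Pi\not\subset X$, and we use the notation $\Delta$ and $S$ as above. Take the points $P_i$ as coordinate points of $\Pi$. A plane quartic cannot have multiplicity at least three at all of them. So $\Delta$ has multiplicity two at each $P_i$, and it is given by
$$
\theta(x_1x_2,\,x_0x_2,\,x_0x_1)=0
$$
for a quadratic form $\theta$. By Lemma~\ref{lemma:section}, the points $P_i$ are of type $A_1$ on $S$. Blow them up, and let $e$ be the sum of the exceptional curves. The proper transform $\Gamma$ of $\Delta$ has class $H-e$, and Lemma~\ref{lemma:big} applies with $E=e$.

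Suppose that $\Delta$ contains no side of the coordinate triangle. Then each component of $\Delta$ comes from an irreducible factor of $\theta$ of some degree $d$. It has degree $2d$, and multiplicity $d$ at each $P_i$. So its intersection number with $\Gamma$ is $-d$, contrary to Lemma~\ref{lemma:big}.

Otherwise, by symmetry, $\Delta=L_1+L_2+L_3+L$, where the $L_i$ are the sides and $L$ is a line that misses the vertices. We keep these names for the proper transforms. The number $\varepsilon=L\cdot L_i$ equals $\frac12$ if $L\cap L_i$ is a node of $X$, and $1$ if it is not. By symmetry it does not depend on $i$. The curves $L_i$ are now disjoint. From $\Gamma\cdot L_i=-1$ and $\Gamma\cdot L=1$ we find $L_i^2=-1-\varepsilon$ and $L^2=1-3\varepsilon$. For
$$
\Gamma'=L_1+L_2+L_3+\Big(1+\frac1\varepsilon\Big)L
$$
we get $\Gamma'\cdot L_i=0$ and $\Gamma'\cdot L=\frac1\varepsilon-2\le0$. This again contradicts Lemma~\ref{lemma:big}.
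\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:centers}]
By Lemma~\ref{lemma:nodes} we may assume that the maximal center $Z$ is a curve. Intersecting two general members of $\MM$, we get $4\ge m_Z^2\deg Z$, so $\deg Z\le3$. If $Z$ is a line, it is of type (B) by Lemma~\ref{lemma:line}.

Suppose that $Z$ spans a plane $\Pi$. Then $\Pi\not\subset X$ by \eqref{eq:surfaces}, and all components of $Z$ have the same multiplicity in $X\cap\Pi$. By Lemma~\ref{lemma:reduced} this multiplicity is not one. So $X\cap\Pi=2Z$, and $Z$ is of type (D) by Lemma~\ref{lemma:double}.

In the remaining cases $Z$ contains two disjoint lines, or is a twisted cubic, or consists of three non-coplanar lines through a point. These cases are excluded by Lemmas~\ref{lemma:skew}, \ref{lemma:twisted}, and~\ref{lemma:concurrent}.
\end{proof}

\section{Burkhardt quartic and other examples}

\begin{proof}[Proof of Corollary~\ref{corollary:superrigid}]
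Each configuration in Theorem~\ref{theorem:superrigid} contains a $G$-orbit of nodes of length $1$, $2$, or $5$. This settles case (a). The group $\A_5$ acts on $\P^1$ either trivially, or with all orbits of length at least $12$. So it fixes every node in each of the configurations, which settles case (b).

Let $P$ be an Eckardt node, with $F$ as in \eqref{eq:Eckardt}, and let $L\subset X$ be a line through $P$. At the point $L\cap\{x_0=0\}$ both $x_0$ and $q$ vanish, so the row of the Hessian of $F$ corresponding to $x_0$ is zero. Hence this point is not a node. The reflection therefore splits the nodes on $L\setminus\{P\}$ into pairs, and $L$ has an odd number of nodes. Furthermore, $P$ does not lie on a conic of type (D). Indeed, the reflection would preserve the plane of the conic, and thus the conic itself, which is impossible. This settles case (c).
\end{proof}

\begin{example}
The Burkhardt quartic $X$ is the common zero locus in $\P^5$ of the first and the fourth elementary symmetric polynomials. Its node $[1:-1:0:0:0:0]$ is the center of the reflection that interchanges the first two coordinates. The group $\Aut(X)\cong\mathrm{PSp}_4(\mathbf{F}_3)$ is transitive on the $45$ nodes, see \cite[Chapter~5]{Hunt}, so all of them are Eckardt nodes. Thus $X$ is $G$-birationally superrigid whenever $\rkCl(X)^G=1$. The minimal groups with this property are listed in \cite[\S2]{CTZ}. Besides the group $\A_5$ of \cite{CPS}, they include $\mumu_2^4$ and $\mumu_5\rtimes\mumu_4$.
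\end{example}

The next example shows that case (iii) of Theorem~\ref{theorem:superrigid} cannot be omitted.

\begin{example}\label{example:conic}
Let $G=\mumu_5$ act on $x_0,\ldots,x_4$ with weights $(-1,0,1,3,2)$. Put $q=x_0x_2-x_1^2$, and define $y_0,y_1$ by \eqref{eq:y}. Let $F$ be a general linear combination of the invariant forms
$$
q^2,\quad x_0^2y_0+x_2^2y_1,\quad x_1^2x_3x_4,\quad x_2x_3^3,\quad x_0x_4^3,\quad x_3^2x_4^2,
$$
with coefficients $c_1,\ldots,c_6$. The common zeros of these forms are the conic $C=\{q=x_3=x_4=0\}$ and the last two coordinate points. The quartic $X=\{F=0\}$ is smooth at these two points, so it is smooth outside $C$. Along $C$ we have
$$
dF=c_2(s_0^5+s_1^5)(s_0\,dx_3+s_1\,dx_4).
$$
Thus $X$ has five singular points, and they form one $G$-orbit. In the chart $x_0=1$, use coordinates $t=x_1$, $y_0$, $q$, $x_4$. Modulo $y_0\II+\II^3$ we have
$$
F\equiv c_2(1+t^5)y_0+c_1q^2+c_2t^4qx_4-c_3t^3x_4^2,
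$$
so the five points are nodes. A nodal quartic with at most eight nodes is factorial by \cite{Ch}. Hence $\rkCl(X)=1$.

The conic $C$ is the only subvariety of types (A)--(D). So $\Bir^G(X)$ is generated by $\Aut^G(X)$ and the non-biregular involution $\tau_C$. The linear system $\tau_C(|H|)$ is $G$-invariant and has a maximal center. By Proposition~\ref{proposition:centers}, the conic $C$ is maximal for it, and no node or line is. Thus conics must be taken into account for the trivial group as well.
\end{example}

\section{Barth sextic double solid}\label{section:Barth}

In this section we prove Theorem~\ref{theorem:Barth}. Put $\varphi=\frac{1+\sqrt5}{2}$. The Barth sextic $\BB\subset\P^3$ of \cite{Barth} is the nodal surface
$$
4(\varphi^2x_0^2-x_1^2)(\varphi^2x_1^2-x_2^2)(\varphi^2x_2^2-x_0^2)=(1+2\varphi)x_3^2(x_0^2+x_1^2+x_2^2-x_3^2)^2.
$$
Both sides are invariant under the symmetry group $\A_5\times\{\pm1\}$ of an icosahedron, acting on $x_0,x_1,x_2$. Let $X\to\P^3$ be the double cover branched in $\BB$. We use three known facts.
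\begin{itemize}
\item[(1)] A nodal sextic double solid with $\rkCl(X)^G=1$ is $G$-birationally superrigid. This follows from the proof of \cite[Theorem~A]{CP}, see \cite[\S3]{CPS} and \cite[\S3]{CTZ}.
\item[(2)] Exactly $26$ planes cut a double cubic on $\BB$. Twenty of them are the planes $\Xi_v=\{x_3=v_0x_0+v_1x_1+v_2x_2\}$, where $v$ runs through the vertices of a dodecahedron, and for them the cubic is smooth. The other six are given by the linear factors of the left hand side above, and for them the cubic is a line and a smooth conic. See \cite[\S3]{CPS}.
\item[(3)] One has $\rkCl(X)=14$ by \cite[Example~3.7]{En}. The preimage of $\Xi_v$ has two components $\Xi_v^\pm$. They can be labeled so that the twenty surfaces $\Xi_v^+$ form an $\A_5$-orbit, and this orbit spans $\Cl(X)\otimes\Q$. See \cite[\S3]{CPS}.
\end{itemize}

\begin{lemma}
One has $\Aut(X)\cong\A_5\times\mumu_2^2$.
\end{lemma}

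\begin{proof}
The double cover is anticanonical, so $\Aut(X)/\langle\sigma\rangle$ is the stabilizer of $\BB$ in $\mathrm{PGL}_4(\C)$. This group permutes the six lines and the six conics from (2). Hence it preserves the plane $x_3=0$ spanned by the lines, and the unique quadric $x_0^2+x_1^2+x_2^2=x_3^2$ containing the conics. So it lies in $\mathrm{SO}_3(\C)\times\{\pm1\}$. Its image in $\mathrm{SO}_3(\C)\cong\mathrm{PGL}_2(\C)$ preserves the twelve points where the lines meet the quadric. This image is a finite group containing $\A_5$, so it equals $\A_5$. Finally, $\A_5\times\{\pm1\}$ preserves the equation of $\BB$, so it lifts to $X$.
\end{proof}

The two lifts of $-1$ commute with $\A_5$ and differ by $\sigma$, which interchanges the orbits $\{\Xi_v^+\}$ and $\{\Xi_v^-\}$. Let $\iota$ be the lift that preserves these orbits, so that $\iota(\Xi_v^+)=\Xi_{-v}^+$. Define characters $\alpha$ and $\beta$ of $\Aut(X)$ by
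$$
\alpha(\iota)=1,\qquad\beta(\iota)=-1,\qquad\alpha(\sigma)=\beta(\sigma)=-1.
$$
Denote by $\WW_3$, $\WW_3'$, $\WW_4$, $\WW_5$ the non-trivial irreducible representations of $\A_5$, indexed by dimension. Let $\WW$ be the quotient of $\Cl(X)\otimes\C$ by the line spanned by $K_X$.

\begin{lemma}\label{lemma:representation}
One has $\WW\cong\big((\WW_4\oplus\WW_5)\otimes\alpha\big)\oplus(\WW_4\otimes\beta)$.
\end{lemma}

\begin{proof}
Consider the permutation representation on the surfaces $\Xi_v^+$. Its $\iota$-invariant and $\iota$-anti-invariant parts are induced from the trivial and the sign characters of $\SS_3\subset\A_5$. So they are $\C\oplus\WW_4\oplus\WW_5$ and $\WW_3\oplus\WW_3'\oplus\WW_4$. By (3), this representation maps onto $\Cl(X)\otimes\C$ with a six-dimensional kernel. The kernel does not contain the trivial summand, so it is $\WW_3\oplus\WW_3'$. Finally, $\sigma$ acts on $\WW$ by $-1$, because $D+\sigma(D)$ is a pull-back from $\P^3$ for every divisor $D$.
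\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Barth}]
By (1), we have to find all $G$ with $\WW^G=0$. By Lemma~\ref{lemma:representation}, this holds if $G$ contains $\sigma$ or $\A_5$. Assume that it contains neither. Then the projection $\overline G$ of $G$ to $\A_5$ is a proper subgroup, since otherwise the commutator subgroup of $G$ would be $\A_5$.

Suppose that $5$ divides $|G|$. Then $G$ has a normal subgroup $\mumu_5$, and $\overline G$ lies in a dihedral group of order $10$. We have $\WW_4^{\mumu_5}=0$, while $\WW_5^{\mumu_5}$ is a line on which the dihedral group acts trivially. So $G$ acts on the line $\WW^{\mumu_5}$ by $\alpha$. Hence $\WW^G=0$ if and only if $G\not\subset\ker\alpha=\A_5\times\langle\iota\rangle$.

Suppose that $5$ does not divide $|G|$. The group $G\cap\langle\iota,\sigma\rangle$ lies in $\langle\iota\rangle$ or in $\langle\iota\sigma\rangle$. So one of $\alpha$ and $\beta$ descends to a character $\overline G\to\{\pm1\}$. The group $\overline G$ is contained in $\A_4$ or in $\SS_3$. The restriction of $\WW_4$ to $\A_4$ contains the trivial character, and its restrictions to $\mumu_2^2$ and to $\SS_3$ contain all one-dimensional characters. Therefore every character $\overline G\to\{\pm1\}$ occurs in $\WW_4$, and $\WW^G\ne0$.
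\end{proof}

\begin{thebibliography}{CKS20}

\bibitem[Ba96]{Barth}
W.~Barth, \emph{Two projective surfaces with many nodes, admitting the symmetries of the icosahedron}, J. Alg. Geom. \textbf{5} (1996), 173--186.

\bibitem[Ch06]{Ch}
I.~Cheltsov, \emph{Nonrational nodal quartic threefolds}, Pacific J. Math. \textbf{226} (2006), 65--81.

\bibitem[CKS20]{CKS}
I.~Cheltsov, A.~Kuznetsov, C.~Shramov, \emph{Coble fourfold, $\SS_6$-invariant quartic threefolds, and Wiman--Edge sextics}, Algebra Number Theory \textbf{14} (2020), 213--274.

\bibitem[CP10]{CP}
I.~Cheltsov, J.~Park, \emph{Sextic double solids}, Progress in Mathematics \textbf{282} (2010), 75--132.

\bibitem[CPS16]{CPS}
I.~Cheltsov, V.~Przyjalkowski, C.~Shramov, \emph{Burkhardt quartic, Barth sextic, and the icosahedron}, arXiv:1606.04372.

\bibitem[CS15]{CS}
I.~Cheltsov, C.~Shramov, \emph{Cremona groups and the icosahedron}, CRC Press, 2015.

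\bibitem[CTZ23]{CTZ}
I.~Cheltsov, Yu.~Tschinkel, Zh.~Zhang, \emph{Equivariant geometry of the Segre cubic and the Burkhardt quartic}, arXiv:2308.15271.

\bibitem[Co00]{Co}
A.~Corti, \emph{Singularities of linear systems and 3-fold birational geometry}, L.M.S. Lecture Note Series \textbf{281} (2000), 259--312.

\bibitem[CM04]{CM}
A.~Corti, M.~Mella, \emph{Birational geometry of terminal quartic 3-folds. I}, Amer. J. Math. \textbf{126} (2004), 739--761.

\bibitem[CPR00]{CPR}
A.~Corti, A.~Pukhlikov, M.~Reid, \emph{Fano 3-fold hypersurfaces}, L.M.S. Lecture Note Series \textbf{281} (2000), 175--258.

\bibitem[En99]{En}
S.~Endra\ss, \emph{On the divisor class group of double solids}, Manuscripta Math. \textbf{99} (1999), 341--358.

\bibitem[Hu96]{Hunt}
B.~Hunt, \emph{The geometry of some special arithmetic quotients}, Lecture Notes in Mathematics \textbf{1637}, Springer, 1996.

\bibitem[IM71]{IM}
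V.~Iskovskikh, Yu.~Manin, \emph{Three-dimensional quartics and counterexamples to the L\"uroth problem}, Mat. Sb. \textbf{86} (1971), 140--166.

\bibitem[Me04]{Mella}
M.~Mella, \emph{Birational geometry of quartic 3-folds. II. The importance of being $\Q$-factorial}, Math. Ann. \textbf{330} (2004), 107--126.

\bibitem[Pu88]{Pu}
A.~Pukhlikov, \emph{Birational automorphisms of a three-dimensional quartic with a simple singularity}, Mat. Sb. \textbf{135} (1988), 472--496.

\bibitem[Sh08]{Sh}
C.~Shramov, \emph{Birational automorphisms of nodal quartic threefolds}, arXiv:0803.4348.

\end{thebibliography}
\end{document}
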